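\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\shc}{\operatorname{sc}}
\newcommand{\smc}{\operatorname{smc}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\voct}{v_{\mathrm{oct}}}

\title{Stable maps and connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shadow complexity and the stable map complexity of closed orientable $3$-manifolds are subadditive under connected sum. We show that neither is additive, which answers a question of Costantino and Thurston. In fact, both can drop by an arbitrarily large amount when a hyperbolic manifold is summed with $\RP^3$.
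\end{abstract}

{\small \textbf{2020 Mathematics Subject Classification}: 57R45; 57K31, 57K32, 57Q15}

\section*{Introduction}

Let $M$ be a closed orientable $3$-manifold. A stable map $f:M\to\Real^2$ has finitely many connected components of fibers with two singular points. They are of two types, and form sets $\II^2(f)$ and $\II^3(f)$. In \cite{Sae96} Saeki proved that both types can be avoided exactly when $M$ is a graph manifold. Ishikawa--Koda \cite{IK17} defined the \emph{stable map complexity} $\smc(M)$ as the minimum of $|\II^2(f)|+2|\II^3(f)|$. Its combinatorial counterpart is the \emph{shadow complexity} $\shc(M)$ of Costantino--Thurston \cite{CT08}, the least number of vertices of a shadow of $M$. A local modification turns the Stein factorization of $f$ into a branched shadow \cite{CT08}, and every branched shadow gives a stable map \cite{IK17}. Furutani--Koda \cite{FK21} combined this dictionary with the fact that Dehn filling costs no vertices. They reduced the classification of the hyperbolic links with one fiber of type $\II^3$, and none of type $\II^2$, to a question about gluing a few standard pieces.

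In this paper we study connected sums, also using the dictionary and Dehn filling. The Gromov norm and Matveev's complexity \cite{Mat90} are additive under connected sum. The invariants $\shc$ and $\smc$ are subadditive \cite{CT08,IK17}, and Costantino--Thurston \cite[Section~3]{CT08} asked whether $\shc$ is additive. Their question bears on the growth of $\shc$. A spine of $M$ is a shadow of $M\#\overline M$, so additivity would bound $\shc(M)$ by half of Matveev's complexity.

Our main theorem gives a negative answer.

\begin{theorem}\label{thm:main}
For every positive integer $d$ there exists a closed orientable hyperbolic $3$-manifold $M$ such that
\[
\shc(M\#\RP^3)\le\smc(M\#\RP^3)\le\shc(M)-d\le\smc(M)-d .
\]
\end{theorem}

Thus neither invariant is additive, even up to a bounded error, and a summand can be more complex than the sum. Note that both invariants vanish on $\RP^3$. The gap we obtain is small compared with $\shc(M)$, so the theorem does not decide whether $\shc$ is bounded by a linear function of the Gromov norm.

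The examples come from a trivalent graph $\Gamma\subset\RP^2\subset\RP^3$. In the circle bundle $\RP^3\#\RP^3$ over $\RP^2$, this graph has an evident shadow with one vertex for each vertex of $\Gamma$. That shadow is not available in $\RP^3$, where the preimage of a projective line would be an embedded Klein bottle, contrary to Bredon--Wood \cite{BW69}. In Section~\ref{sec:fillings} we prove an algebraic estimate which says that, for a fine hexagonal graph, this obstruction costs a number of vertices proportional to the length of a projective line. In Section~\ref{sec:main} we close up the exterior of $\Gamma$ with many standard pieces, and show that every small shadow of the resulting manifold is subject to the estimate. The hyperbolic geometry needed for this is in the Appendix.

Several ideas come from the study of triangulations of the ball. Sleator--Tarjan--Thurston \cite{STT88} bounded the size of a filling by hyperbolic volume. Dehornoy \cite{Deh10} and Pournin \cite{Pou14} obtained such bounds for flip distance by collapsing edges, and our Section~\ref{sec:fillings} is a randomized version of their approach. Claim~\ref{claim:elim} is related to the splitting of minimal fillings by Doyle--Ellison--Wang \cite{DEW25}.

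\section{Preliminaries}\label{sec:prelim}

Homology and cohomology have coefficients in $\F=\Integer/2\Integer$. The number of elements of a set $S$ is $|S|$, and the number of triangles of a triangulated surface $T$ is $|T|$.

\subsection{Shadows and stable maps}

A \emph{shadow} of a closed $3$-manifold $M$ is a locally flat simple polyhedron onto which a compact oriented $4$-manifold bounded by $M$ collapses. A \emph{branching} is a choice of orientations of the regions such that the three regions at a singular edge never all induce the same orientation on it. See \cite{Tur94,CT08,FK21} for details. We use stable maps only through the following theorem.

\begin{theorem}[\cite{CT08,IK17}; see {\cite[Theorems~2.1 and 2.2]{FK21}}]\label{thm:dict}
We have $\shc(M)\le\smc(M)$. If $M$ has a branched shadow with $n$ vertices, then it has a stable map $f$ with $|\II^2(f)|=n$ and $\II^3(f)=\emptyset$.
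\end{theorem}

\subsection{Blocks}

Truncate a tetrahedron at its vertices and double it along the four truncation triangles. We call the resulting handlebody a \emph{block}. Its boundary consists of four pairs of pants, one for each face, and six annuli, one for each edge. The cores of the annuli are the \emph{fibers}.

Let $\K$ be a set of tetrahedra with paired faces. Gluing blocks along pairs of pants in the same pattern gives an oriented \emph{block manifold} $F(\K)$ bounded by tori. Let $P(\K)$ be the dual simple polyhedron. It has a vertex in each tetrahedron and a disk region for each torus. The projection $F(\K)\to P(\K)$ collapses the fibers, and it extends over every Dehn filling.

\begin{proposition}[{\cite[Propositions~3.27 and 3.33]{CT08}}; see {\cite[Section~3 and Appendix~A]{FK21}}]\label{prop:blocks}\leavevmode
\begin{enumerate}
\item A shadow with $n$ vertices decomposes $M$ along tori into graph manifolds and block manifolds, with $n$ blocks in total.
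\item Every closed Dehn filling of $F(\K)$ has a shadow with one vertex for each tetrahedron of $\K$. It can be taken branched if $P(\K)$ has a branching.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:filling}
A closed hyperbolic manifold $M$ is a Dehn filling of a connected block manifold with at most $\shc(M)$ blocks.
\end{lemma}

\begin{proof}
Each torus in Proposition~\ref{prop:blocks}(1) is compressible. Hence it separates $M$, and exactly one of its sides is a solid torus or a knot exterior in a ball. Direct each edge of the dual tree away from that side. A sink is a piece $F$ all of whose complementary components are of these kinds. A knot exterior in a ball can be replaced by a solid torus without changing $M$ or the fundamental group images of the other components. So $M$ is a Dehn filling of $F$. Since $M$ is hyperbolic, $F$ is not a graph manifold.
\end{proof}

\subsection{Large complexes}

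A flag simplicial complex is \emph{$k$-large} if every cycle of length at least $4$ and less than $k$ has a diagonal.

\begin{theorem}[Januszkiewicz--\'Swi\k{a}tkowski {\cite[Corollary~19.2]{JS06}}]\label{thm:JS}
For every $k\ge6$ there is a finite $k$-large orientable closed $3$-dimensional pseudomanifold $B$.
\end{theorem}

The link of an edge of $B$ is a union of cycles of length at least $k$. Any set of fewer than $k$ vertices of $B$ spans a chordal graph. By Dirac \cite{Dir61}, a chordal graph that is not complete has two nonadjacent vertices each of which lies in a unique maximal clique. This gives the following.

\begin{lemma}\label{lem:dirac}
Let $U$ be a set of fewer than $k$ vertices of $B$ that contains a tetrahedron $\sigma$. Then $U\setminus\sigma$ has an ordering $v_1,\dots,v_l$ such that $v_i$ lies in a unique maximal simplex spanned by $U_i=\sigma\cup\{v_i,\dots,v_l\}$.
\end{lemma}

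\section{Fillings of a triangulated projective plane}\label{sec:fillings}

\subsection{Cells and fillings}

In a vector space over $\F$, a \emph{line} is a set of three distinct nonzero vectors with sum zero. A \emph{cell} is a labeling of the six edges of a tetrahedron by vectors, up to symmetry, such that the labels on each face have sum zero. Its \emph{boundary} is the formal sum modulo $2$ of those faces that are lines. A cell is \emph{degenerate} if its labels span a space of dimension less than three, and then its boundary is zero. A \emph{chain} is a formal sum modulo $2$ of nondegenerate cells, regarded also as a set. Linear maps act on chains, degenerate images being discarded, and they commute with the boundary.

Let $R$ be a large even integer. Take a regular icosahedron of edge length $\sqrt3R$. Tile it by unit equilateral triangles so that the corners are vertices and each side of a face is perpendicular to edges of the tiling. Let $T=T_R$ be the quotient by the antipodal map. It is a triangulation of $\RP^2$ with $30R^2$ triangles. All vertices have degree six, except for six \emph{cone points} of degree five.

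Put $H_R=C_1(T)/\partial C_2(T)$, and let $w\in H_R$ be the nonzero element of $H_1(T)$. The boundary map identifies $\bar H_R=H_R/\langle w\rangle$ with the space of even sets of vertices. We call $\partial y$ the \emph{support} of $y$. The edges of a triangle form a line, and we write $[T]$ for the sum of these lines. A \emph{filling} is a chain with boundary $[T]$. Let $|T|+E(R)$ and $|T|+\bar E(R)$ be the least numbers of cells of a filling with labels in $H_R$ and in $\bar H_R$, respectively.

\begin{proposition}\label{prop:gap}
There are constants $c,C>0$ such that $E(R)\ge cR$ and $\bar E(R)\ge-C\log R$ for all large even $R$.
\end{proposition}

The two kinds of filling are compared as follows.

\begin{lemma}\label{lem:repair}
Let $\Q$ be a chain in $H_R$ with boundary $[T]+Z$, where $Z$ maps to zero in $\bar H_R$. Then $|\Q|+|Z|\ge|T|+E(R)$.
\end{lemma}

\begin{proof}
The lines of $Z$ that do not contain $w$ can be matched in pairs $\{a,b,c\}$, $\{a+w,b+w,c\}$. Such a pair, together with $\{a,a+w,w\}$ and $\{b,b+w,w\}$, bounds a cell. After adding these cells to $\Q$, we may assume that every line of $Z$ contains $w$. Every vector occurs an even number of times in $[T]$ and in any boundary, hence in $Z$. A vector $a\ne w$ lies on only one line through $w$, so $Z=0$.
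\end{proof}

The rest of this section proves Proposition~\ref{prop:gap}. Distances are measured in the $1$-skeleton, and a \emph{disk} is a metric ball. We use an absolute constant $\rho_0\ge100$ given by Lemma~\ref{lem:flips}, put $\rho=100\rho_0$, and take an integer $m$ much larger than $\rho$. Put $r=1000m$, and assume that $R$ is large in terms of $m$. The letter $C$ denotes constants that depend only on $\rho$, while $C_m$ may also depend on $m$. A triangle is \emph{remote} if its distance from the cone points is at least $r$.

\subsection{The local structure of a minimal filling}

Fix a filling $\Q$ with the fewest cells, in $H_R$ or in $\bar H_R$. A label that is the class of an edge is a \emph{unit}. We \emph{assign} to each triangle one cell containing its line. The remaining occurrences of each line are even in number, and we pair them off. Paired cells are \emph{glued} along that line.

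A cell is \emph{free}, a \emph{cone}, or a \emph{flip} if it is assigned to zero, one, or more triangles. It is \emph{exceptional} if it is assigned to a triangle that is not remote. There are at most $C_m$ exceptional cells.

The triangle of a cone is its \emph{base}. The three labels off the base can be written as $y(u)$, where $u$ runs over the vertices of the base, so that the \emph{side line} at an edge $uv$ is $\{uv,y(u),y(v)\}$. The odd set of vertices $x=\partial y(u)+u$ does not depend on $u$. We call it the \emph{apex} of the cone.

An edge is \emph{plain} if both adjacent triangles are bases of cones whose functions $y$ agree at its endpoints. A side line is \emph{regular} if the cone is glued along it to the cone over the adjacent triangle. Across a regular line at $uv$, the labels $y(u)$ and $y(v)$ are either kept or exchanged. So $y(u)$ changes by $0$ or $uv$, and $x$ changes by $0$ or $u+v$. The edges at a vertex are linearly independent, and therefore
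\begin{equation}\label{eq:parity}
\text{if all side lines around a vertex are regular, then all edges at that vertex are plain.}
\end{equation}

Away from the cone points, $T$ is the triangular lattice. A \emph{strip} is the row of triangles between two consecutive lattice lines. The edges that cross a strip have two directions, and those of one direction form a \emph{track}. Each edge lies on two tracks. Two edges lie on at most one common track, and only if they are parallel. For a cell $\beta$, let $\kappa(\beta)$ be the largest number of tracks through the units of $\beta$ in one disk of radius $10\rho$, centered at distance at least $r/2$ from the cone points. The edges of a triangle lie on $6$ tracks. The four sides of a \emph{rhombus}, the union of two adjacent triangles, lie on $6$ tracks, and with the diagonal on $8$.

We need three types of pairs of edges:
\begin{itemize}
\item[O:] two sides of a rhombus that meet at an angle of $120^\circ$;
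\item[P:] two opposite sides $a,b$ of a rhombus;
\item[S:] a side $b$ of a rhombus, and a side other than $a$ of the triangle that lies outside the rhombus along the opposite side $a$.
\end{itemize}
A pair of type O or P determines its rhombus. A pair of type S is disjoint and not parallel, so it is of neither other type.

The two triangles of a nonexceptional flip form a rhombus. Each of its other two lines contains two units, and these pairs are both of type O or both of type P. We arrange \emph{loans} between glued cells by two rules.
\begin{enumerate}
\item A nonexceptional flip borrows $2$ across each of these two lines.
\item A nonexceptional cone with four units that lends across a line of type P borrows $1$ across its other line with two units. That line is of type S.
\end{enumerate}
The \emph{balance} of a cell is $\kappa$, minus $6$ for each triangle to which it is assigned, plus what it borrows, minus what it lends. A cell is \emph{tight} if $\kappa>0$ and its balance is zero.

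\begin{lemma}\label{lem:balance}
Every nonexceptional cell has nonnegative balance, and the following hold.
\begin{enumerate}
\item A tight cone has three or four units. If a fourth unit lies within distance $5\rho$ of the base, then the cone lends, and that unit lies within distance $3$ of the base.
\item A tight free cell has exactly three units, and its loans have types \textup{OOO}, \textup{PP} or \textup{OPS}. If it has a line with exactly one unit, then its loans are across two pairs $\{a,b\}$ and $\{b,c\}$ of type \textup{P}, and its other lines are $\{a,b+c,a+b+c\}$ and $\{c,a+b,a+b+c\}$.
\end{enumerate}
\end{lemma}

We call a cell of the last form a \emph{bridge}.

\begin{proof}
A flip does not lend, since a loan of type O or P would go to a second flip on the same rhombus. Its balance is $8-12+4=0$. For the same reason a cone with five units does not lend, and its balance is $2$. A cone with three units has balance $0$.

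Consider a cone with base $t$ and one further unit $e$. It has two lines with two units, $\{e,t_1\}$ and $\{e,t_2\}$, where $t_1$ and $t_2$ are the sides of $t$ at a vertex $u$. If $e$ is within distance $5\rho$ of $t$, then $\kappa=7$ or $8$, according as $e$ shares a track with a side of $t$ or not. With a single loan of type O we have $\kappa=8$ and balance $0$. With a single loan of type P we have $\kappa=7$ and, by the second rule, balance $0$. A single loan of type S leaves a nonnegative balance.

Suppose that the cone lends across both lines. A loan across $\{e,t_i\}$ comes with a path of triangles leading from $e$ to $t_i$, all assigned to other cells. The path has two triangles for types O and P, and three for type S. Recall that the dual graph of the lattice is bipartite, and that its shortest cycles are the hexagons around vertices. If the two paths start on different sides of $e$, then together with $t$ they form a closed walk of length at most $7$. This must be the hexagon around $u$. Then one loan has type S although $e$, $t_1$ and $t_2$ all contain $u$, which is impossible. If the paths start on the same side of $e$, then the closed walk has length at most $6$. So it is the hexagon around $u$, both loans have type S, and $e$ is the outer side of the triangle opposite to $t$. In this case $\kappa=8$ and the balance is $0$.

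Now consider a free cell. If it contains the line of a triangle and lends, then $\kappa\ge6$ and it lends at most $4$. If it lends across at most one line and $\kappa>0$, its balance is positive, since two units lie on at least three tracks. In the remaining cases the units form a $4$-cycle, a path of length three, or a tripod in the tetrahedron. A $4$-cycle is the boundary of a rhombus, so $\kappa=6$ and only one flip borrows, which leaves balance $2$. For three units there are three possibilities.
\begin{itemize}
\item If $\kappa=4$, the units are parallel. At most two pairs have type P, and no other loans occur.
\item If $\kappa=5$, exactly one pair shares a track. The other two pairs are not of type P. They are not both of type O, since two parallel edges that form pairs of type O with a third edge share no track. So the cell lends at most $2+2+1$.
\item If $\kappa=6$, no pair has type P, and the cell lends at most $2+2+2$.
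\end{itemize}
This gives the list in (2). A tripod has no line with exactly one unit, and a path has only two lines with two units.
\end{proof}

\begin{lemma}\label{lem:flips}
There is an absolute constant $\rho_0$ with the following property. Let $D$ be a disk of radius $\rho_0$ made of remote triangles. If every free cell with a unit in $D$ is tight, then $D$ contains the base of a cone.
\end{lemma}

\begin{proof}
Suppose that all $a_0=6\rho_0^2$ triangles of $D$ are assigned to flips. We ignore $O(\rho_0)$ cells near $\partial D$. Every line of a cone contains an edge of its base. So the flips borrow only from free cells, whose loans have types OOO or PP.

Suppose that a free cell lends across $\{a,b\}$ and $\{b,c\}$ of type P. It has another line containing $a$, namely $\{a,c,a+c\}$ or $\{a,b+c,a+b+c\}$, and there is no loan across it. The cell glued there must also be of type PP, with $a$ as an outer unit. Comparing supports, its other units lie on the same side of $a$ as $b$ and $c$. The flips on that side determine these units, so the two cells coincide. This is absurd.

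Hence every flip borrows from \emph{stars}, which are cells whose units are three edges at a vertex making angles of $120^\circ$. There are $a_0/2$ flips and $a_0/3$ stars. The fourth line of a star is a \emph{large triangle}, equilateral of side $\sqrt3$. It determines the star, so it is glued to a cell that is neither a flip nor a star. Give a cell weight $1$ for each star glued to it along a large triangle.

No cell contains three large triangles, since three such triangles cannot share distinct sides in pairs. Let each cell of weight $2$ pass $1/5$ across each of its other two lines. Such a line has no unit and determines the two large triangles. So the receiving cell is not a flip, a star, or a cell of weight $2$. Now all weights are at most $8/5$. Altogether at least
\[
\Big(\frac12+\frac13+\frac58\cdot\frac13\Big)a_0-O(\rho_0)=\frac{25}{24}a_0-O(\rho_0)
\]
cells have a label that is a sum of edges of $D$.

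Apply the linear map induced by sending all vertices of $D$ to its center. These cells become degenerate. To restore the boundary, add the cone from the center over each of the $a_0+O(\rho_0)$ triangles meeting $D$. For large $\rho_0$ the new filling is smaller than $\Q$, a contradiction.
\end{proof}

Let $\nu$ be the number of edges that are not plain, and let $X$ be the set of triangles within distance $2\rho$ of such an edge. Every triangle outside $X$ is the base of a cone. Let $\Q_X$ be the set of all other cells of $\Q$. Let $p$ be the number of nonexceptional cells of $\Q_X$ with positive balance.

\begin{lemma}\label{lem:count}
We have $\nu\le Cp+C_m$.
\end{lemma}

\begin{proof}
Let $s$ be an edge that is not plain. Call it \emph{tame} if its distance from the cone points is at least $2r$, and if all cones based within distance $\rho$ of $s$, and all free cells with a unit there, are tight. Otherwise call it \emph{wild}. There are at most $Cp+C_m$ wild edges.

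Let $s$ be tame. By Lemma~\ref{lem:flips} and \eqref{eq:parity}, some cone based within distance $\rho_0+2$ of $s$ has a side line that is not regular. By Lemma~\ref{lem:balance}, such a line has two units or is glued to a bridge.

\smallskip
\emph{Step 1. There is a cone based within distance $\rho/4$ of $s$ whose apex has at most $100$ points, one of which, $z$, is within distance $\rho/4$ of $s$ and at distance at least $10$ from the base.}

We walk $40$ steps along a strip, passing from cone to cone across regular lines. The apex changes only at the vertices we visit. It suffices to show that the walk is not obstructed and leaves behind a point of the initial apex.

(a) Suppose that a cone is glued to a bridge along $\{a,b+c,a+b+c\}$. The support of $b+c$ is a rhombus, and the apex consists of this rhombus and an endpoint of $a$. The rhombus lies strictly on one side of the lattice line through $a$, and the base lies on the other. Walk away from $a$ along a strip that crosses $a$. On each side line we reach, the supports of the two labels $y$ contain the rhombus. So the line has only one unit. It is not a line of a bridge, because the edge we cross does not form a pair of type P with a side of the rhombus. Hence it is regular.

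(b) Suppose that a cone has a fourth unit $e$. Then $e$ is farther than $5\rho$ from the base, or the cone lends. If it makes a loan of type S, we replace it by the borrowing cone, which makes a loan of type P. The apex is $u+\partial e$ for a vertex $u$ of the base. Walk along a strip through the side opposite to $u$. Let $x_0$ be the apex minus the endpoints of that side.

For a loan of type O, name the neighbors of a vertex $o$ in cyclic order so that $e=oo_1$ and the base is $oo_3o_4$. Either we leave through $o_3o_4$ and $x_0=\{o_1\}$, in which case we never visit $o_1$ or a neighbor of it. Or we leave through $oo_4$ and $x_0=\{o_1,o_3\}$, a nonadjacent pair that we never visit. For a loan of type P, and for distant $e$, the set $x_0$ has three points. We never visit them, since they are distant or lie in the closed half-plane that we leave. The supports of the labels $y$ consist of $x_0$ and visited vertices, so they are never edges. Thus the walk can only be obstructed by a bridge, and then we start again with (a).

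\smallskip
\emph{Step 2. The edge $s$ is surrounded by plain edges.}

Take a cone based within distance $\rho-2$ of $s$ whose apex contains $z$ and whose base is at distance at least $10$ from $z$. Walk around a vertex of its base. On each side line we reach, both labels $y$ have $z$ in their supports. By Lemma~\ref{lem:balance} the line neither has two units nor belongs to a bridge, so it is regular. By \eqref{eq:parity}, the edges at this vertex are plain, and the neighboring cones have the same apex. Continuing, we find that the \emph{ring} of triangles between the disks of radii $\rho/2$ and $\rho/2+1$ about an endpoint of $s$ has only plain edges. Its apex is the one found in Step~1.

\smallskip
\emph{Step 3. Counting.}

Divide the triangles into components, connected through plain edges. The apex is constant on a component, so each component contains the rings of at most $C$ tame edges. Take a component that contains a ring, and add to it the disks bounded by its rings. A tame edge on the boundary of the component has its ring in the component, because one ring cannot lie inside another. So the enlarged set is bounded by wild edges. It has empty boundary for at most one component. Hence the number of components containing a ring is at most one more than twice the number of wild edges.
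\end{proof}

If the labels lie in $H_R$, then there is an absolute constant $c_0>0$ with
\begin{equation}\label{eq:wall}
\nu\ge c_0R .
\end{equation}
Indeed, along a closed dual path that crosses only plain edges, the function $y$ shows that a homotopic edge path has class zero in $H_R$. So this dual path is contractible. Therefore the edges that are not plain contain a noncontractible cycle, which has length at least $c_0R$.

\subsection{Random contraction}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We construct a random map $\pi$ from the vertices of $T_R$ to those of $T_{R-2}$. We describe it on the icosahedron, where it commutes with the antipodal map.

The ten faces that miss a pair of antipodal corners form a flat cylinder, which we call a \emph{band}. There are six bands. Each face lies in three of them, one for each of its sides. On a band use coordinates
\[
(i,h)\in(\Real/10R\Integer)\times[-3R/2,3R/2],
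\]
with units of length $\sqrt3/2$ and $1/2$. The antipodal map is $(i,h)\mapsto(i+5R,-h)$. Let $\mathbf u$ be the unit vector in the direction of $h$. It is parallel to edges of the tiling. Outside the \emph{caps}, the disks of radius $100m$ about the cone points, these coordinates extend to the $10m$-neighborhood of the band.

Partition $[0,5R]$ into intervals of even integer length between $2m$ and $4m$. Let $\omega_0$ be the distance to the partition points, extended by $\omega_0(i+5R)=-\omega_0(i)$. Independently for each band, choose a uniformly random integer translate $\omega$ of $\omega_0$. Then choose a uniformly random integer $\theta\in[4,3R/2]$, subject to the parity condition that the points $(i,\omega(i)\pm\theta)$, $i\in\Integer$, are midpoints of edges parallel to $\mathbf u$. These edges form two \emph{seams}, which are exchanged by the antipodal map.

We condition on the event that $\theta>3R/2-3r$ for at most one band. This changes probabilities by at most $C_m/R^2$. The event that it holds for one band is called \emph{rare}, and has probability at most $C_m/R$.

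For each band, let $\chi_\pm(v)$ be $1$ or $0$ according as $v$ is above or below the corresponding seam. Put $\eta=1+2h/(3R)$ on the band, and extend it by the constants $0$ and $2$. For $v$ outside the caps, define $\pi(v)$ by applying the homothety onto the smaller icosahedron and then moving by the vector
\[
\sum_{\text{bands}}\big(\eta(v)-\chi_+(v)-\chi_-(v)\big)\mathbf u,
\]
whose length is at most $8$. On a face, the derivative of $\sum\eta\mathbf u$ is $\frac4{3R}\sum\mathbf u\otimes\mathbf u=\frac2R\,\mathrm{Id}$. So in a local development to the plane,
\[
\pi(v)=v-\sum_{\text{bands}}\big(\chi_+(v)+\chi_-(v)\big)\mathbf u+\text{a fixed lattice vector}.
\]
In particular $\pi(v)$ is a vertex. Outside the rare event, this formula extends over the caps as an isometry. In the rare event, we send each cap to its cone point.

An edge with vector $\mathbf v$ crosses at most one seam of each of the three directions. The image vector is $\mathbf v$ minus some of the three unit lattice vectors that have positive inner product with $\mathbf v$. This is zero or a unit lattice vector. So $\pi$ is simplicial, except at the caps in the rare event. Where only one seam is near, $\pi$ contracts the edges of the seam and is injective on the triangles that contain none of them.

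Sending each edge to a short path between the images of its endpoints gives linear maps $H_R\to H_{R-2}$ and $\bar H_R\to\bar H_{R-2}$. Since $\pi$ is close to the homothety, it has degree one modulo $2$. Thus $\pi(\Q)$ is a filling of $T_{R-2}$, except in the rare event. In that event the error is a cycle of lines spanned by vertices near the cone points, and we cone it off with at most $C_m$ cells.

Put $q=2/(3R)$. Fix a disk of radius $11\rho$ centered at distance at least $r/2$ from the cone points. We claim that:
\begin{itemize}
\item[($*$)] for each track in the disk, the probability that exactly one seam meets the disk and follows this track is $q(1+O(1/m))$; and the probability that seams meet the disk in any other way is $O(q/m)$.
\end{itemize}
The implied constants depend only on $\rho$. To see this, note that $\omega$ takes a given value with probability $O(1/m)$. On the rows of the disk it has slope $+1$, or slope $-1$, each with probability $1/2+O(1/m)$. Given $\omega$ of the right slope, the track requires one of the $3R/4+O(1)$ admissible values of $\theta$, unless the required value is out of range. It is smaller than $4$ with probability $O(1/m)$. It can exceed $3R/2$ only if the disk is near the common boundary of two bands. The joint law of the value and the slope of $\omega$ is invariant under changing either sign. So the two bands cover complementary ranges of values, up to an error $O(1/m)$. This proves the first assertion. A seam with a bend in the disk, or both seams of one band, meet the disk with probability $O(q/m)$. Seams of two bands do so with probability $O(q^2)$. This proves ($*$).

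We now count cells. The cone over a triangle $t\notin X$ becomes degenerate if $t$ collapses. Two triangles outside $X$ with the same image are within distance $50$ of each other. All edges near them are plain, so their cones have the same image. Let $X'$ be the set of triangles of $T_{R-2}$ whose preimages all lie in $X$. Let $K$ be the number of cells of $\Q_X$ that become degenerate. Writing $E$ for $E$ or $\bar E$ as appropriate, we have $E(R)=|\Q_X|-|X|$, and hence
\[
E(R)-E(R-2)\ge K-(|X|-|X'|),
\]
up to an error $C_m$ in the rare event.

A triangle of $X$ contributes its own element of $X'$ unless it collapses, has two seams within distance $50$, or is not remote and the rare event occurs. Let $a$ be the number of remote triangles in $X$. By ($*$),
\[
\mathbb E\big[|X|-|X'|\big]\le qa(6+C/m)+qC_m .
\]
Also by ($*$), a cell $\beta$ with $\kappa(\beta)>0$ becomes degenerate with probability at least $q(\kappa(\beta)-C/m)$. There are at most $C(\nu+p)$ such nonexceptional cells in $\Q_X$, since each is assigned to a triangle of $X$, lends, or has positive balance. All loans take place within $\Q_X$, and balances are integers. So Lemma~\ref{lem:balance} gives $\sum\kappa(\beta)-6a\ge p-C_m$, where the sum runs over the nonexceptional cells of $\Q_X$. Taking expectations,
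\[
E(R)-E(R-2)\ge q\Big(p-\frac{C(\nu+p)}m-C_m\Big).
\]
By Lemma~\ref{lem:count}, we can fix $m$ so that the right side is at least $q(p/2-C_m)$.

For $\bar H_R$ this gives $\bar E(R)\ge\bar E(R-2)-C_m/R$. For $H_R$, Lemma~\ref{lem:count} and \eqref{eq:wall} give $p\ge c_0R/C-C_m$. So $E(R)-E(R-2)$ is bounded below by a positive constant for large $R$. Summing over $R$ completes the proof.
\end{proof}

\section{The main theorem}\label{sec:main}

We first construct $M$. Fix a large even $R$, put $T=T_R$, and let $\Gamma\subset\RP^2\subset\RP^3$ be the dual graph of $T$. Let $A$ be the exterior of $\Gamma$ in $\RP^3$. Its boundary consists of a pair of pants for each triangle of $T$ and an annulus for each edge.

Let $N$ and $k$ be large integers, to be chosen in terms of $R$. Triangulate $T\times[0,N]$ with vertices $(v,i)$, $i\in\Integer$, by cutting each prism according to a fixed order of the vertices of $T$. Add the cone over $T\times\{N\}$, and call the result $\K_0$. Its boundary is $T=T\times\{0\}$. Replace each tetrahedron $\sigma$ of $\K_0$ by a copy $B_\sigma$ of the complex $B$ of Theorem~\ref{thm:JS} with one open tetrahedron removed. We obtain a simplicial complex $\K$ with boundary $T$. Let $n_0$ be its number of tetrahedra.

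Take a \emph{standard block} for each tetrahedron of $\K$. Glue these blocks according to $\K$, and glue $A$ to the remaining pairs of pants. The resulting manifold $M_0$ is bounded by tori, and its interior is hyperbolic by Proposition~\ref{prop:hyp}. Each torus lies over an edge of $\K$ and meets at least $k-1$ standard blocks. Let $\mu$ denote its fiber.

For a vertex $f$ of $\K$, the truncation triangles at $f$ form a properly embedded surface $S_f\subset M_0$, after adding the face of $\Gamma$ dual to $f$ when $f\in T$. On a torus over the edge $fg$, the surfaces $S_f$ and $S_g$ each have one boundary curve. Both curves have the same slope $\ell$, which meets $\mu$ once. Let $M$ be obtained by filling every torus along $\ell+2J\mu$, where $J$ is large in terms of $\K$. By Thurston's Dehn filling theorem \cite{Thu79}, $M$ is hyperbolic.

Intersection with the surfaces $S_f$ vanishes modulo $2$ on the filling slopes. After projecting onto even sets, it gives a linear map $\lambda$ from $H_1(M)$ to the space of even sets of vertices of $\K$. It sends the fiber over $fg$ to $f+g$.

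\begin{claim}\label{claim:upper}
$\smc(M\#\RP^3)\le n_0+|T|$.
\end{claim}

\begin{proof}
The double of the twisted $I$-bundle over $\RP^2$ is a circle bundle with total space $\RP^3\#\RP^3$. It has a section in the first summand, and the exterior of $\Gamma$ in it is $A\#\RP^3$. Remove a fibered solid torus over each face of $\Gamma$. What remains is a union of blocks, one over each triangle of $T$, glued like the tetrahedra of the cone on $T$. Thus $M\#\RP^3$ is a Dehn filling of $F(\K^+)$, where $\K^+$ is the union of $\K$ and this cone. By Proposition~\ref{prop:blocks} and Theorem~\ref{thm:dict}, it suffices to find a branching of $P(\K^+)$.

In an oriented complex, an order of the vertices orients the edges, and hence the dual regions. This is a branching, since no triangle is cyclically oriented. The union of $\K_0$ and the cone is the suspension of $\RP^2$. It is the quotient of $S^3$ by an orientation-reversing involution with two fixed vertices. Orient the edges of $S^3$ by a generic odd function on the vertices. The involution reverses the edges as well as the orientation of $S^3$, so the branching descends. On a tetrahedron $\sigma$ of $\K_0$, it is given by an orientation and an order of the vertices. Both extend to $B_\sigma$.
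\end{proof}

We now bound $\shc(M)$ from below. We may assume that $\shc(M)\le n_0+2|T|$. By Lemma~\ref{lem:filling}, $M$ is a Dehn filling of a block manifold $F$ with $n\le\shc(M)$ blocks. Let $P$ be the dual polyhedron of $F$.

A block of $F$ \emph{realizes} a tetrahedron of $\K$ if it has a homeomorphism onto the corresponding standard block that preserves the annuli and is homotopic in $M$ to the inclusion. The following is proved in the Appendix.

\begin{claim}\label{claim:real}
There is an absolute constant $C_0$ such that, if $k\ge C_0$ and $J$ is large in terms of $\K$, then all but $C_0|T|$ tetrahedra of $\K$ are realized.
\end{claim}

Choose one block for each realized tetrahedron. The map $\lambda$ recovers a tetrahedron or a face of $\K$ from its fibers. So the chosen blocks are distinct, and two of them can only be glued to each other as in $\K$. Call an interior face \emph{intact} if the chosen blocks on its two sides exist and are glued along it. A \emph{defect} is an unrealized tetrahedron or an interior face that is not intact. At most $(C_0+2)|T|$ blocks of $F$ are not chosen, so there are at most $D=(9C_0+8)|T|$ defects. We fix $k>4D+4$ and $N>4D+2$.

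There are then two consecutive layers $T\times[j-1,j+1]$ whose complexes $B_\sigma$ contain no defect. Their chosen blocks form a copy of the corresponding part of $M_0$. This copy is homotopic in $M$ to the standard one, since the group of each pair of pants has trivial centralizer in $\pi_1(M)$. In particular, $P$ contains a copy of the dual graph of $T_j=T\times\{j\}$. Fix a cocycle $w^*$ on $T$ that represents the nonzero class, and let $\gamma\subset P$ be the dual cycle in this graph.

\begin{claim}\label{claim:gamma}
The cycle $\gamma$ is null-homologous in $P$.
\end{claim}

\begin{proof}
Let $u\in H^1(P)$, and let $\tilde u$ be its pullback to $M$. Then $\tilde u^3=0$, and $\tilde u$ vanishes on the fibers of $F$. Each torus of $\partial M_0$ meets a realized block, so $\tilde u(\mu)=0$. Since $\tilde u$ also vanishes on the filling slopes, it vanishes on $\partial M_0$.

Let $Y$ be obtained by filling $M_0$ along the slopes $\mu$. Capping the annuli turns $A$ into a punctured $\RP^3$, and each block into a punctured $S^3$. So $Y$ is the connected sum of $\RP^3$ and copies of $S^1\times S^2$. The class $\tilde u|_{M_0}$ comes from $H^1(M_0,\partial M_0)$, and hence it extends to $Y$ with the same cube. In $Y$, the cube of a class is its value on a projective line. Therefore $\tilde u$ vanishes on the curves in $\partial A$ that follow the cycle $\gamma_0\subset\Gamma$ dual to $w^*$.

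Let $P(\K)$ be the dual polyhedron of $\K$, whose boundary is $\Gamma$. Since $\tilde u$ vanishes on the fibers $\mu$, its restriction to $M\setminus\Int A$ descends to $P(\K)$. Pull $w^*$ back to $T\times[0,j]$. On each tetrahedron $\sigma$ it is a coboundary, so it extends over $B_\sigma$. The dual $2$-chain in $P(\K)$ is a homology from $\gamma_0$ to the copy of $\gamma$. So the descended class vanishes on that copy. The two layers are homotopic to the standard ones, and hence $u(\gamma)=0$.
\end{proof}

Let $\xi$ be a $2$-chain in $P$ with boundary $\gamma$. It assigns an element of $\F$ to each annulus of each block of $F$, with sum zero around each pair of pants. These values agree across all pairs of pants except those of $T_j$. On the edges of $T_j$, the values $\xi^-$ and $\xi^+$ from the two sides differ by $w^*$.

Labeling each fiber by the pair $(\lambda,\xi)$ turns every block of $F$ into a cell. Let $\Sigma$ be the sum of these cells. Its boundary is the sum of two copies of $[T_j]$, labeled by means of $\xi^-$ and $\xi^+$. We say that a cell lies \emph{over} a tetrahedron if the first component of the label of each edge $fg$ is $f+g$.

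\begin{claim}\label{claim:elim}
There are a chain $\Q$ with $|\Q|\le n-n_0$, and a cell $[\sigma]$ over each tetrahedron $\sigma$ of $\K_0$, such that
\[
\partial\Q=\partial\Sigma+\sum_\sigma\partial[\sigma].
\]
In the two layers next to $T_j$, the labels of $[\sigma]$ are those of the chosen blocks.
\end{claim}

\begin{proof}
For each $\sigma$, let $U$ consist of the vertices of $\sigma$ and of the defects in $B_\sigma$. Then $|U|<k$. Take $v_i$ and $U_i$ as in Lemma~\ref{lem:dirac}, and put $U_{l+1}=\sigma$. At stage $i$, call a tetrahedron of $B_\sigma$ \emph{settled} if it is not spanned by $U_i$. We treat the complexes $B_\sigma$ one at a time and maintain the following.
\begin{itemize}
\item There is a cell over each settled tetrahedron. These cells induce the same line on each face of $B_\sigma$ that is not spanned by $U_i$.
\item There is a chain $\Q$ whose boundary is $\partial\Sigma$ plus the boundaries of all these cells. The sum of $|\Q|$ and the number of settled tetrahedra is at most $n$.
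\end{itemize}
At the start we use the cells of the chosen blocks, and let $\Q$ be the sum of the cells of the remaining blocks.

Let $\tau$ be the maximal simplex spanned by $U_i$ that contains $v=v_i$. If $\tau$ has dimension at most one, there is nothing to do. If $\tau$ is a triangle, walk around each of its two edges at $v$, from one side of $\tau$ to the other. We cross only faces not spanned by $U_i$. So the cells on the two sides of $\tau$ agree on these edges, and hence on $\tau$.

Suppose that $\tau=vabc$ is a tetrahedron. Walking around $va$, $vb$ and $vc$ shows in the same way that the lines induced from outside on the three faces at $v$ have matching labels. They determine a cell over $\tau$. Let $e$ be its label on $va$. Apply to $\Q$ the linear map $y\mapsto y+y_ve$, where $y_v\in\F$ is the coefficient of $v$ in the first component of $y$.

The only lines of $\partial\Q$ that involve $v$ are those three. The map sends their sum to the fourth line of the new cell, and fixes all other lines of $\partial\Q$. So it adds the boundary of the new cell to $\partial\Q$. Some cell of $\Q$ contains the line on $vab$, and that cell becomes degenerate. Thus both properties hold at the next stage.

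In the end all $n_0$ tetrahedra are settled. Walking around the edges of $\sigma$ shows that the lines on its four faces bound a cell $[\sigma]$. The boundaries of the cells in $B_\sigma$ add up to $\partial[\sigma]$.
\end{proof}

\begin{claim}\label{claim:lower}
There is an absolute constant $c'>0$ such that $|\Q|\ge|T|+c'R$ for large $R$.
\end{claim}

\begin{proof}
Call an interior face of $\K_0$ outside $T_j$ \emph{inconsistent} if the two adjacent cells $[\sigma]$ induce different lines on it. Then $\partial\Q$ consists of one line on each triangle of $T$ and two lines on each inconsistent face. Mark a vertex $v$ of $T$ if some $(v,i)$ lies on an inconsistent face. Let $g$ be the number of marked vertices. In this proof $C$ denotes absolute constants.

We can choose at least $g/C$ inconsistent faces whose projections to $T$ are disjoint, ignoring the tip of the cone. Each of them has two vertices other than the tip, at least one of which is outside $T$. So there is a retraction from the vertices of $\K$ to those of $T$ that identifies two vertices in each chosen face. Forget the second components of the labels and apply this retraction. We obtain a filling in $\bar H_R$. Every cell containing a line on a chosen face becomes degenerate, and each cell has four lines. Hence
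\begin{equation}\label{eq:one}
|\Q|\ge|T|+\bar E(R)+g/C .
\end{equation}

Next consider an edge of $\K_0$ with an endpoint over an unmarked vertex. All cells $[\sigma]$ containing it give it the same second component $\xi$, except that an edge of $T_j$ has the two values $\xi^\pm$. Let $\alpha$ be a cycle of unmarked vertices in $T$. Summing over the faces of $\alpha\times[0,j]$ gives $\xi(\alpha)=\xi^-(\alpha\times\{j\})$. Summing over the faces of $\alpha\times[j,N]$ and of the cone gives $\xi^+(\alpha\times\{j\})=0$. Therefore $\xi(\alpha)=w^*(\alpha)$.

So there is a cocycle $w'$ on $T$, cohomologous to $w^*$, that equals $\xi$ on all edges with unmarked endpoints. The map $(\partial,w')$ identifies $H_R$ with $\bar H_R\oplus\F$. Apply to the first components the retraction that sends $(v,i)$ to $v$, and all other vertices of $\K$ to a fixed vertex $v_0$ of $T$. This turns $\Q$ into a chain in $H_R$ with boundary $[T]+Z$, where $Z$ maps to zero in $\bar H_R$. Each line of $Z$ has its supports in the union of $v_0$ and the star of a marked vertex. So $|Z|\le Cg$, and Lemma~\ref{lem:repair} gives
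\begin{equation}\label{eq:two}
|\Q|\ge|T|+E(R)-Cg .
\end{equation}

By Proposition~\ref{prop:gap}, the claim follows from \eqref{eq:two} if $Cg\le cR/2$, and from \eqref{eq:one} otherwise.
\end{proof}

By Claims~\ref{claim:elim} and \ref{claim:lower}, either $\shc(M)>n_0+2|T|$ or $\shc(M)\ge n_0+|T|+c'R$. For large $R$, both alternatives and Claim~\ref{claim:upper} give $\shc(M)\ge\smc(M\#\RP^3)+d$. The other two inequalities follow from Theorem~\ref{thm:dict}. This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
The stable map in Claim~\ref{claim:upper} comes from a branched shadow, so it has no fiber of type $\II^3$. We thus have the following.

\begin{corollary}
For every $d$ there are a closed hyperbolic $3$-manifold $M$ and a stable map $f:M\#\RP^3\to\Real^2$ with $\II^3(f)=\emptyset$ such that every stable map $g:M\to\Real^2$ satisfies
\[
|\II^2(g)|+2|\II^3(g)|\ge|\II^2(f)|+d .
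\]
\end{corollary}

\appendix
\section{Hyperbolic structures}

Color the faces of a regular ideal octahedron alternately black and white. Its double along the white faces is a block, in which the annuli are cusps and the black faces form totally geodesic pairs of pants \cite[Proposition~3.33]{CT08}. Let $\voct$ be the volume of the octahedron. We use the horoballs that are tangent along its edges. Each annulus then has circumference $2$ and height $1$.

\begin{proposition}\label{prop:hyp}
The interior of $M_0$ has a complete hyperbolic structure of finite volume in which every standard block has the structure above.
\end{proposition}

\begin{proof}
Let $\tilde\Gamma\subset S^2$ be the preimage of $\Gamma$. By the circle packing theorem \cite[Chapter~13]{Thu79}, there is a unique right-angled ideal polyhedron with a white face for each face of $\tilde\Gamma$, a black triangle for each vertex, and an ideal vertex for each edge. By uniqueness, the antipodal map is realized by an isometry. Identifying the white faces by this isometry gives $A$, with cusps along the annuli and totally geodesic pairs of pants. A hyperbolic pair of pants with three cusps is rigid, so the gluings can be made by isometries. The fibers are parabolic, and hence the structure is complete.
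\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:real}]
Each boundary torus of $F$ has cyclic or trivial image in $\pi_1(M)$. Choose a point at infinity that is fixed by this image and is an endpoint of a lifted closed geodesic. As in \cite[Chapters~4 and 6]{Thu79}, this straightens the $2n$ octahedra of $F$ to possibly degenerate ideal octahedra in $M$. The ends of $F$ and the filling solid tori can be mapped arbitrarily close to those geodesics. So the straightened octahedra cover almost every point of $M$ with total degree one. Their signed volumes add up to the volume of $M$, which exceeds $2n_0\voct$ when $J$ is large.

Cut a straightened octahedron into four tetrahedra around a diagonal. If one of them is not positively oriented, the signed volume is at most $3\cdot1.015<\voct$. Otherwise their angles $\alpha_i$ at the diagonal add up to $2\pi$. The volume is then at most $\sum2\Lambda(\alpha_i/2)\le8\Lambda(\pi/4)=\voct$, where $\Lambda$ is the Lobachevsky function. Near equality forces the octahedron to be nearly regular. Call a block of $F$ \emph{$\delta$-regular} if both of its octahedra are positively oriented and within $\delta$ of being regular. Since $n\le n_0+2|T|$, all but $C_\delta|T|$ blocks are $\delta$-regular, where $C_\delta$ depends only on $\delta$.

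For large $J$, any given compact part of $M_0$ embeds almost isometrically in $M$. In each standard block, take the ball of radius $1/10$ about the center of one octahedron. These balls are disjoint, and they are all covered by straightened octahedra. Comparing volumes, all but $C'_\delta|T|$ of them meet a $\delta$-regular block. Also, for each $L$, all but $C_L|T|$ of the balls are at distance more than $L$ from $A$. It remains to find absolute constants $\delta$ and $L$ with the following property: if a $\delta$-regular block $\beta$ meets such a ball at a point $z$, then $\beta$ realizes the standard block containing that ball.

The holonomy of $\beta$ is close to that of the model block. Points of its octahedra that are far from their centers are moved very little by a fiber, so they lie in the thin part of $M$. Hence $z$ is within bounded distance of a center. Three free generators of $\pi_1(\beta)$ are therefore represented by loops of bounded length at $z$. Transport these loops to $M_0$. For large $L$ they lie in the union of the standard blocks. Their holonomies then belong to the discrete symmetry group of the tessellation of $\mathbb H^3$ by regular ideal octahedra.

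There are only finitely many possibilities for these three holonomies. So, if $\delta$ is small and $J$ is large, they are exactly conjugate to those of the model, by an isometry close to the given one. We obtain an isometric immersion of a block into $M_0$, homotopic in $M$ to $\beta$ and close to it near $z$.

Its fibers are parabolic, with bounded length on the horospherical tori. A curve on such a torus that is not a multiple of $\mu$ crosses at least $k-1$ annuli of height $1$. So for large $k$ every fiber is a nonzero multiple of $\mu$. Let $a\mu$ and $b\mu'$ be two fibers of one pair of pants, and let $t\ge0$ be the distance between their horoballs. Since the third fiber is parabolic, a trace computation gives $2|a|\cdot2|b|\cdot e^t=4$. Thus $|a|=|b|=1$ and the horoballs are tangent.

It follows that the edges of the immersed octahedra are edges of the tessellation, so these octahedra are tiles. Their black faces are parallel to the fibers $\mu$, and so they are black faces of standard blocks. The immersed block is therefore a standard block. It contains $z$, which completes the proof.
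\end{proof}

\end{document}
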